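\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\asdim}{asdim}

\title[Uniformly proper actions without bounded geometry]{Uniformly proper actions on hyperbolic spaces without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated group that acts uniformly properly on a proper $\CAT(-1)$ space and contains a finite index subgroup of every residually finite $\CAT(-1)$ group. It has infinite asymptotic dimension, so it has no uniformly proper action on a hyperbolic space of bounded geometry. This settles a question of Coulon and Osin. We also give a two-dimensional example.
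\end{abstract}

\maketitle

\section{Introduction}

An isometric action of a group $G$ on a metric space $X$ is \emph{uniformly proper} if for every $r\geq 0$ the quantity
\[
N(r):=\sup_{x\in X}\,|\{g\in G: d(x,gx)\leq r\}|
\]
is finite. Every countable group acts properly on some hyperbolic space, whereas a uniformly proper action forces each subgroup to be virtually cyclic or acylindrically hyperbolic. For this reason, Coulon and Osin \cite{CO} introduced the class $\PP$ of groups acting uniformly properly on a hyperbolic length space. They developed their theory for the subclass $\PP_0$ in which the space also has \emph{bounded geometry}: for some $r_0>0$, the size of an $r_0$-separated subset of a ball is bounded in terms of the radius of the ball. They left open whether this is a real restriction:

\begin{question}[{\cite[Section 3]{CO}}]\label{q:CO}
Is $\PP_0$ a proper subclass of $\PP$?
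\end{question}

Here is how a difference can arise. For each $n\geq 2$, take a closed hyperbolic $n$-manifold with no closed geodesic shorter than $n$, and attach it to the point $n$ of a ray. The dimensions are unbounded, but loops of any given length detect only finitely many of the manifolds, so the deck action on the universal cover is uniformly proper. However, the group obtained is an infinite free product, and all of its finitely generated subgroups lie in $\PP_0$. The substance of Question \ref{q:CO} is therefore the finitely generated case. There one needs infinitely many new relations, and these must neither destroy hyperbolicity nor create too many short loops at any point. We show that this can be arranged, and with far more than one manifold in each dimension. By a \emph{$\CAT(-1)$ group} we mean a group acting properly and cocompactly on a proper $\CAT(-1)$ space.

\begin{theorem}\label{thm:main}
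There is a finitely generated group $G$ that acts freely and uniformly properly on a proper $\CAT(-1)$ space, and that contains a finite index subgroup of every residually finite $\CAT(-1)$ group.
\end{theorem}

The words ``finite index'' cannot be removed, since the finite subgroups of a group in $\PP$ have bounded order. Applying the theorem to real hyperbolic lattices gives the answer to Question \ref{q:CO}:

\begin{corollary}\label{cor:main}
The class $\PP$ contains a finitely generated torsion-free group of infinite asymptotic dimension. This group is not in $\PP_0$.
\end{corollary}

Coulon and Osin also asked whether every group in $\PP$ is a subgroup of a hyperbolic group, and Kropholler and Vankov \cite{KV} found uncountably many finitely generated counterexamples. The group in Corollary \ref{cor:main} does not even embed coarsely in a hyperbolic group. Nor is dimension the only obstruction:

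\begin{theorem}\label{thm:two}
There is a finitely generated group in $\PP$, of cohomological and asymptotic dimension at most two, that does not embed coarsely in any hyperbolic graph of bounded valence. In particular, it is not in $\PP_0$.
\end{theorem}

Our groups are defined by infinitely many relations, which leaves the following problem.

\begin{question}
Does every finitely presented group in $\PP$ belong to $\PP_0$?
\end{question}

\section{A remark on the strategy}\label{sec:strategy}

We first reduce the results above to one embedding theorem. By \cite[Prop.~3.3]{CO}, a group in $\PP_0$ acts freely on the vertices of a hyperbolic graph of bounded valence. If the group is finitely generated, an orbit map is then a coarse embedding. Bonk and Schramm \cite{BS} proved that every hyperbolic graph of bounded valence embeds quasi-isometrically in some real hyperbolic space $\HH^N$. Together these give:

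\begin{proposition}[\cite{CO,BS}]\label{prop:obstruction}
If a finitely generated group lies in $\PP_0$, or more generally embeds coarsely in a hyperbolic graph of bounded valence, then it embeds coarsely in $\HH^N$ for some $N\geq 3$.
\end{proposition}

So we look for finitely generated groups in $\PP$ with subgroups that do not all fit in one $\HH^N$. The \emph{systole} $\sys(M)$ of a length space $M$ is the infimum of the lengths of its homotopically nontrivial loops.

\begin{lemma}\label{lem:covers}
Let a residually finite group $\Gamma$ act properly and cocompactly on a proper $\CAT(-1)$ space $E$. For each $n$ there is a finite index subgroup $\Gamma'<\Gamma$ that acts freely on $E$ and has $\sys(E/\Gamma')\geq n$.
\end{lemma}

\begin{proof}
The elements that move some point of $E$ by at most $n$ form finitely many conjugacy classes. Take a finite index normal subgroup that avoids the nontrivial ones.
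\end{proof}

A \emph{pentagon complex} is a $2$-complex obtained by gluing regular right-angled hyperbolic pentagons isometrically along edges and vertices, where self-identifications are allowed. We write $\ell$ for the side length of such a pentagon. The following is proved in Section \ref{sec:construction}.

\begin{theorem}\label{thm:embedding}
Let $M_1,M_2,\dots$ be compact connected locally $\CAT(-1)$ length spaces with $\sys(M_n)\to\infty$. There is a group $G$, generated by $15$ elements, that contains every $\pi_1(M_n)$ and acts freely and uniformly properly on a proper $\CAT(-1)$ space $X$. If every $M_n$ is a pentagon complex, then $X$ can be taken to be a pentagon complex on which $G$ acts cellularly.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Since $\CAT(-1)$ groups are finitely presented, the residually finite ones can be listed, up to isomorphism, as $\Gamma_1,\Gamma_2,\dots$. Lemma \ref{lem:covers} gives compact locally $\CAT(-1)$ spaces $M_n$ with $\sys(M_n)\geq n$ and with $\pi_1(M_n)$ of finite index in $\Gamma_n$. Theorem \ref{thm:embedding} now gives Theorem \ref{thm:main}.

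The group $G$ is torsion-free because it acts freely on a complete $\CAT(0)$ space. For each $d\geq 2$ the group $\operatorname{Isom}(\HH^d)$ has a cocompact lattice \cite{Borel}, which is residually finite by Malcev's theorem. Hence $G$ has a subgroup quasi-isometric to $\HH^d$. Asymptotic dimension is monotone under coarse embeddings and $\asdim\HH^d=d$ (see \cite{BD}). Thus $\asdim G=\infty$, and $G\notin\PP_0$ by Proposition \ref{prop:obstruction}.
\end{proof}

For Theorem \ref{thm:two} we replace asymptotic dimension by the separation profile of Benjamini, Schramm and Tim\'ar \cite{BST}. This is a function of a variable $r$, defined up to multiplicative constants, which is monotone under coarse embeddings of connected graphs of bounded valence. For such a graph quasi-isometric to $\HH^N$, with $N\geq 3$, it equals $r^{1-1/(N-1)}$ \cite{BST}. For $q\geq 3$, consider
\[
B_q=\langle\, x_i\ (i\in\mathbb{Z}/5) \mid x_i^q=[x_i,x_{i+1}]=1\,\rangle .
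\]
This group is residually finite \cite{HW}, and it acts properly, cocompactly and cellularly on Bourdon's building $I_{5,q}$, a proper $\CAT(-1)$ pentagon complex \cite{Bourdon}. Hume, Mackay and Tessera \cite{HMT} showed that its separation profile is $r^{1-1/D_q}$, where
\[
D_q=1+\frac{\log(q-1)}{\operatorname{arccosh}(3/2)}.
\]

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemma \ref{lem:covers}, a finite index subgroup of $B_{n+2}$ is the fundamental group of a compact locally $\CAT(-1)$ pentagon complex $M_n$ with $\sys(M_n)\geq n$. Let $G$ and $X$ be given by Theorem \ref{thm:embedding}. If $G$ embedded coarsely in a hyperbolic graph of bounded valence, then by Proposition \ref{prop:obstruction} every $B_q$ would embed coarsely in one $\HH^N$. Comparing separation profiles gives $D_q\leq N-1$ for all $q$, which is false.

The quotient $X/G$ is an aspherical $2$-complex, so $G$ has cohomological dimension at most two. Cut each pentagon of $X$ into five quadrilaterals by joining its center to the midpoints of its sides, and give each quadrilateral the metric of a unit square. Every embedded cycle in a vertex link has at least four edges, so we obtain a locally finite $\CAT(0)$ square complex on which $G$ acts properly. By Wright's theorem \cite{Wright}, the asymptotic dimension of a $\CAT(0)$ cube complex is at most its dimension. Hence $\asdim G\leq 2$.
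\end{proof}

The space $X/G$ in Theorem \ref{thm:embedding} is built around a \emph{telescope}: an infinite pentagon complex of bounded valence whose fundamental group is finitely generated. Its cells are those of Wise's negatively curved version \cite{Wise} of the Rips construction \cite{Rips}. We join $M_n$ to the telescope by a \emph{collar} $\Theta_n\times[0,1]$, where $\Theta_n$ is a graph that carries all of $\pi_1(M_n)$, so that no generators are added. Inserting a sequence of spaces of growing systole into one finitely generated group is an idea familiar from graphical small cancellation \cite{Gromov,Osajda}. What needs care here is uniform properness, since the ranks of the groups $\pi_1(M_n)$ are unbounded in general. Two choices take care of it. First, $\Theta_n$ is a chain of circles, so it can be laid along the telescope with multiplicity two whatever its rank. Second, the collars become deeper as $n$ grows, so at any fixed scale all but finitely many of the $M_n$ are far from every short essential loop.

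\section{Building the required space}\label{sec:construction}

We use the following facts from \cite{BH}.
\begin{itemize}
\item A piecewise hyperbolic $2$-complex with finitely many shapes of cells is locally $\CAT(-1)$ away from its vertices. It is also locally $\CAT(-1)$ at any vertex whose link has no embedded cycle shorter than $2\pi$ \cite[II.5.2, II.5.6]{BH}.
\item If two $\CAT(-1)$ spaces are glued isometrically along a point or a compact geodesic segment, the result is $\CAT(-1)$ and contains both as convex subspaces \cite[II.11.1]{BH}.
\item The universal cover of a complete connected locally $\CAT(-1)$ length space is $\CAT(-1)$. A locally isometric embedding between two such spaces is injective on $\pi_1$ and lifts to an isometric embedding of the universal covers \cite[II.4.1, II.4.14]{BH}.
\end{itemize}
Fix the tiling of $\HH^2$ by regular right-angled pentagons. Its $1$-skeleton is a locally finite union of complete geodesics, which we call \emph{lines}.

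We begin with the telescope. There is a word of length $15^2+1$ in the letters $a_1,\dots,a_{15}$ that contains each positive two-letter word exactly once: read it off an Euler circuit in the complete directed graph with loops on $15$ vertices. As $16\cdot 14\leq 15^2+1$, we can cut out sixteen disjoint subwords $W_0,\dots,W_{15}$ of length $14$. They are positive words, and no two-letter word occurs twice among them.

Take vertices $v_0,v_1,\dots$. At $v_k$ attach fifteen \emph{horizontal} loops $a_{k,1},\dots,a_{k,15}$, and join $v_k$ to $v_{k+1}$ by two \emph{vertical} edges $s_k$ and $t_k$. All edges have length $\ell$. Write $W_{k,i}$ for the word $W_i$ spelled in the loops at $v_k$. For each $k\geq0$, attach sixteen $2$-cells along
\begin{equation}\label{eq:cells}
t_k\,a_{k+1,i}\,t_k^{-1}\,W_{k,i}^{-1}\quad(1\leq i\leq 15),\qquad\qquad s_k\,a_{k+1,1}\,t_k^{-1}\,W_{k,0}^{-1}.
\end{equation}
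Each cell has $17$ boundary edges. Metrize it as the union of five consecutive tiles on one side of a line. This is a polygon with $17$ edges, five of them on the line, and all its angles are $\pi/2$ or $\pi$. Place the first three letters of the word in \eqref{eq:cells} on the middle three of those five edges. Then each of the four corners between a vertical and a horizontal edge has angle $\pi$. The resulting pentagon complex is the \emph{telescope} $Z$.

\begin{lemma}\label{lem:telescope}
The group $\pi_1(Z)$ is generated by $a_{0,1},\dots,a_{0,15}$.
\end{lemma}

\begin{proof}
Collapse the maximal tree formed by the edges $t_k$. The relations \eqref{eq:cells} express each $a_{k+1,i}$, and then $s_k$, as a word in the loops at $v_k$. Now induct on $k$.
\end{proof}

Next we produce the graphs $\Theta_n$. Take two paths $S$ and $T$, each made of $L$ edges of length $\ell$, and a set $J\subset\{0,\dots,L\}$ containing $0$. For each $j\in J$, identify the $j$-th vertex of $S$ with the $j$-th vertex of $T$. We call the resulting graph $\Theta$ a \emph{necklace}, with \emph{strands} $S$ and $T$. It is connected, has valence at most four, and none of its edges is a loop.

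A \emph{step} in a space $M$ is a local geodesic of length $\ell$. A map $f:\Theta\to M$ is \emph{admissible} if it sends each edge to a step, at unit speed, and is surjective on $\pi_1$. We do not ask $f$ to be locally injective at the vertices.

\begin{lemma}\label{lem:necklace}
Let $M$ be a compact connected locally $\CAT(-1)$ length space. Let $M^+$ be obtained by gluing the center of a closed hyperbolic disc of radius $\ell$ to a point $p\in M$. Then some necklace has an admissible map to $M^+$. If $M$ is a pentagon complex, then some necklace has an admissible map to $M$ that sends edges to edges.
\end{lemma}

\begin{proof}
A nontrivial element of $\pi_1(M^+,p)=\pi_1(M,p)$ is represented by a local geodesic in $M$ from $p$ to $p$. Precede it by a radial segment of the disc from a point $z$ to $p$, choosing $d(z,p)\in[0,\ell)$ so that the total length is a multiple of $\ell$. Since $p$ separates the disc from $M$, the longer path is still a local geodesic, and so it is a concatenation of steps. By continuity, the boundary of the disc contains a point at distance $\ell$ from $z$. Hence $p$ is joined to $z$ by two steps inside the disc. It follows that every element of $\pi_1(M^+,p)$ is represented by a concatenation of steps.

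There are null-homotopic loops at $p$ with two steps (go out and come back) and with three steps (an equilateral triangle in the disc). Let $g_1,\dots,g_k$ generate $\pi_1(M^+,p)$. By padding with these loops, we find $m\geq 2$ such that each of $1,g_1,\dots,g_k$ is represented by a loop of exactly $m$ steps. Put $L=km$ and $J=\{0,m,\dots,km\}$. Map $S$ to the loops for $g_1,\dots,g_k$ in turn, and map $T$ to $k$ copies of the loop for $1$. The $i$-th circle of the necklace, joined to the base point along $T$, is sent to $g_i$. So the map is admissible.

In a pentagon complex, take $p$ to be a vertex and use edge loops, with the boundary of a pentagon in place of the triangle.
\end{proof}

The collars are made of large polygons. We obtain these by taking convex hulls in the tiling, as Scott does in \cite{Scott}.

\begin{lemma}\label{lem:polygon}
Let $\sigma$ be an edge of the tiling and let $\rho>0$. There is a compact convex union of tiles $Q_\rho$ with the following properties.
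\begin{enumerate}
\item One side of $Q_\rho$ consists of $\sigma$ together with two segments of equal positive length, called \emph{arms}, one at each end of $\sigma$.
\item The union of the other sides, called the \emph{top}, is at distance at least $\rho$ from $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the closed $\rho$-neighborhood of $\sigma$, and let $H$ be a closed half-plane bounded by the line through $\sigma$. Each line disjoint from $B$ bounds a closed half-plane containing $B$. Let $Q_\rho$ be the intersection of $H$ with all these half-planes. It is a closed convex union of tiles that contains $B\cap H$.

If $Q_\rho$ were unbounded, it would contain a geodesic ray starting at the midpoint of $\sigma$. But a ray crosses infinitely many lines, only finitely many of which meet $B$, and it leaves $Q_\rho$ on crossing any other line. So $Q_\rho$ is compact. The reflection in the perpendicular bisector of $\sigma$ preserves the tiling, $B$ and $H$, which gives (1). The other sides lie on lines disjoint from $B$, which gives (2).
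\end{proof}

Given a necklace $\Theta$, take one copy of $Q_\rho$ for each edge of $\Theta$ and identify its $\sigma$ with that edge. For each vertex $u$ of $\Theta$, identify isometrically all the arms that start at $u$. The result is a pentagon complex $C(\Theta,\rho)$, the \emph{collar} of depth $\rho$. It is homeomorphic to $\Theta\times[0,1]$, with $\Theta=\Theta\times\{0\}$. Its \emph{top} $\Theta\times\{1\}$ is a copy of $\Theta$ in which every edge has been divided into the same number of edges, so it is again a necklace. The functions $d(\cdot,\sigma)$ on the copies of $Q_\rho$ agree along the arms, and so they define a $1$-Lipschitz function on the collar. Therefore every path in the collar from $\Theta$ to the top has length at least $\rho$.

For the remainder of the paper, fix $M_1,M_2,\dots$ as in Theorem \ref{thm:embedding}. Unless they are all pentagon complexes, replace each $M_n$ by $M_n^+$. This changes neither its fundamental group nor its systole. Let $f_n:\Theta_n\to M_n$ be given by Lemma \ref{lem:necklace}, and put $C_n=C(\Theta_n,n)$. Let $L_n$ be the number of edges in each strand of the top of $C_n$. Set $k_1=0$ and $k_{n+1}=k_n+L_n+1$. We assemble the pieces in two stages.

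\begin{itemize}
\item Let $P$ be obtained from $Z$ by attaching every $C_n$ along its top, gluing the two strands to the paths
\[
s_{k_n}s_{k_n+1}\cdots s_{k_n+L_n-1}\qquad\text{and}\qquad t_{k_n}t_{k_n+1}\cdots t_{k_n+L_n-1}.
\]
This is well defined because both paths have the same sequence of vertices.
\item Let $Y$ be obtained from $P$ and the spaces $M_n$ by identifying each $u\in\Theta_n$ with $f_n(u)$, and give $Y$ the induced length metric.
\end{itemize}
The collars use disjoint sets of vertices of $Z$, and each arm lies in at most four polygons. So $P$ is a pentagon complex with a uniform bound on the number of pentagons at a vertex. The space $Y$ need not have any such bound.

\begin{lemma}\label{lem:curvature}
The space $Y$ is proper and locally $\CAT(-1)$, and each inclusion $M_n\to Y$ is a locally isometric embedding.
\end{lemma}

\begin{proof}
Consider the union of the sixteen cells of $Z$ between $v_{k_n+L_n}$ and $v_{k_{n+1}}$. It meets the rest of $Y$ only in the two roses of horizontal loops at these vertices. Inside it, the distance between the roses is a positive constant independent of $n$. It separates the compact part of $Y$ containing $v_0$ and $M_1,\dots,M_n$ from the remainder. A path of bounded length crosses boundedly many of these pieces, so bounded subsets of $Y$ lie in compact ones. Thus $Y$ is proper.

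We now check the curvature at the vertices of $P$ that do not lie on any $\Theta_n$. At a vertex interior to a pentagon-tiled polygon, the link is a circle of length $2\pi$. At a vertex interior to an arm, the link consists of two points joined by arcs of length $\pi$. It remains to consider $v_k$. View the cells \eqref{eq:cells} and the copies of $Q_n$ as single polygons. The vertices of the link of $v_k$ are then the initial and terminal directions $a_i^+$ and $a_i^-$ of the horizontal loops, the vertical directions, and the directions of at most two arms. Its arcs are of three kinds.
\begin{enumerate}
\item[(a)] Each subword $a_ia_j$ of one of the words $W_0,\dots,W_{15}$ gives an arc of length at least $\pi/2$ from $a_i^-$ to $a_j^+$. No subword is repeated, so these arcs form a bipartite graph without multiple edges.
\item[(b)] The other corners of the cells \eqref{eq:cells} give arcs of length $\pi$, each joining a horizontal direction to a vertical one.
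\item[(c)] The corners along the top of a collar give arcs that join a vertical direction either to another vertical direction or to an arm.
\end{enumerate}
Each vertical edge is traversed at most once by the tops of all the collar polygons together. So each vertical direction lies on at most one arc of kind (c), and these arcs contain no cycle. An embedded cycle that uses only arcs of kind (a) has at least four of them. Any other embedded cycle visits both horizontal and non-horizontal directions, and so contains at least two arcs of kind (b). In both cases its length is at least $2\pi$.

Finally, let $y\in M_n$. Since $f_n$ is a local geodesic on each edge, $f_n^{-1}(y)$ is finite. For small $\epsilon>0$, the closed $\epsilon$-ball $B$ about $y$ in $M_n$ is $\CAT(-1)$, and $f_n^{-1}(B)$ is the disjoint union of the closed $\epsilon$-balls about the points of $f_n^{-1}(y)$. A neighborhood of $y$ in $Y$ is obtained from $B$ by doing the following for each $u\in f_n^{-1}(y)$.
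\begin{itemize}
\item If $u$ is interior to an edge, glue a hyperbolic half-disc of radius $\epsilon$ along its diameter to a geodesic of $B$ through $y$.
\item If $u$ is a vertex, first attach at $y$ a segment $e$ of length $\epsilon$, the start of the arm at $u$. Each half-edge at $u$ maps to a geodesic $\gamma$ of length $\epsilon$ in $B$ starting at $y$, and $e\cup\gamma$ is a geodesic. For each half-edge, glue a half-disc of radius $\epsilon$ along its diameter to $e\cup\gamma$.
\end{itemize}
Perform these finitely many gluings one at a time. Each leaves the previous space convex, so the segments still to be used remain geodesics. The neighborhood is therefore $\CAT(-1)$ and contains $B$ as a convex subspace.
\end{proof}

Let $G=\pi_1(Y)$ and let $X$ be the universal cover of $Y$. By Lemma \ref{lem:curvature}, $X$ is a complete, locally compact $\CAT(-1)$ space, hence proper. The group $G$ acts on it freely and properly. Moreover, each $\pi_1(M_n)$ embeds in $G$, and the universal cover of $M_n$ embeds isometrically in $X$.

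\begin{lemma}\label{lem:generation}
The group $G$ is generated by $15$ elements.
\end{lemma}

\begin{proof}
Let $Y_0=Z$ and $Y_n=Y_{n-1}\cup C_n\cup M_n$. The space $Y_n$ is the double mapping cylinder of $f_n:\Theta_n\to M_n$ and a map $\Theta_n\to Y_{n-1}$. By van Kampen's theorem, $\pi_1(Y_n)$ is the pushout of $\pi_1(M_n)$ and $\pi_1(Y_{n-1})$ over $\pi_1(\Theta_n)$. As $f_n$ is surjective on $\pi_1$, the map $\pi_1(Y_{n-1})\to\pi_1(Y_n)$ is surjective. Every loop in $Y$ lies in some $Y_n$, so $G$ is a quotient of $\pi_1(Z)$. Now apply Lemma \ref{lem:telescope}.
\end{proof}

\begin{lemma}\label{lem:uniform}
The action of $G$ on $X$ is uniformly proper.
\end{lemma}

\begin{proof}
Fix $r>0$. For $y\in Y$, let $\nu(y)$ be the number of elements of $\pi_1(Y,y)$ represented by loops of length at most $r$. If $x\in X$ lies over $y$, then $\nu(y)=|\{g\in G:d(x,gx)\leq r\}|$. So we must show that $\nu$ is bounded. Choose $n_0\geq 3r$ such that $\sys(M_n)>3r$ for all $n>n_0$. There are three cases.

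\smallskip
\emph{Case 1: $d(y,M_n)\leq r$ for some $n>n_0$.} We claim that $\nu(y)=1$. Let $\alpha$ be a loop at $y$ of length at most $r$. Conjugating by a shortest path from $M_n$ to $y$ gives a loop $\beta$ of length at most $3r$ based in $M_n$. The collar $C_n$ has depth $n>3r$, so $\beta$ does not reach its top. Thus $\beta$ lies in $M_n\cup(\Theta_n\times[0,1))$, which deformation retracts to $M_n$, and $\beta$ represents an element $g\in\pi_1(M_n)$. The universal cover of $M_n$ is isometrically embedded in $X$, so $g$ moves one of its points by at most $3r$ in its own metric. Since $3r<\sys(M_n)$, we get $g=1$. Hence $\alpha$ is null-homotopic.

\smallskip
\emph{Case 2: $d(y,M_n)\leq r$ for some $n\leq n_0$.} These points $y$ form a compact subset of $Y$, so they all have lifts in one ball $B(x_0,R)\subset X$. An element that moves such a lift by at most $r$ moves $x_0$ by at most $2R+r$. There are finitely many such elements, so $\nu$ is bounded on this set.

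\smallskip
\emph{Case 3: $d(y,M_n)>r$ for all $n$.} Every loop at $y$ of length at most $r$ avoids all the $M_n$, and so is a loop of the same length in $P$. All cells of $P$ have the same shape, so there is $c=c(r)$ with the following property: every path of length at most $r$ starting at $y$ lies in the union $K_y$ of the pentagons that can be reached from $y$ by a chain of at most $c$ successively intersecting pentagons. The number of pentagons at a vertex of $P$ is uniformly bounded, so the number of pentagons in $K_y$ is bounded in terms of $r$ alone. Hence the complexes $K_y$ fall into finitely many isomorphism types.

For a finite connected pentagon complex $K$, the group $\pi_1(K)$ acts properly and cocompactly on the universal cover. So the number of homotopy classes of loops of length at most $r$ at a point of $K$ is bounded independently of the point. The largest of these finitely many bounds is a bound for $\nu(y)$.
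\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
We have seen that $G$ contains every $\pi_1(M_n)$ and acts freely on the proper $\CAT(-1)$ space $X$. It is generated by $15$ elements by Lemma \ref{lem:generation}, and the action is uniformly proper by Lemma \ref{lem:uniform}. If all the $M_n$ are pentagon complexes, then the maps $f_n$ send edges to edges. In that case $Y$ and $X$ are pentagon complexes and the deck action is cellular.
\end{proof}

\end{document}
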